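\documentclass{amsart}
\usepackage{amssymb,enumerate,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\dD}{\mathscr D}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Rr}{\mathcal R}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Zeta functions in codimension two]{The resolvent, heat kernel, and
zeta function for logarithmic boundary conditions along a submanifold of
codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

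\begin{abstract}
Kirsten, Loya, and Park showed that the zeta function of a non-Friedrichs
realization of $-d^2/dr^2-1/(4r^2)$ has a logarithmic branch point at
$s=0$. Their operator describes a point removed from a flat disc. We extend
their resolvent, heat trace, and zeta function theorem to any closed
submanifold $Y$ of codimension two in a compact Riemannian manifold, with a
smooth potential and a boundary condition that varies along $Y$. The branch
points lie at $s=\frac12\dim Y-j$, $j=0,1,2,\ldots$. We compute the first
two logarithmic coefficients completely and one value of each of the
others. It follows that all of these branch points occur unless $Y$ is
totally geodesic. It also follows that the spectrum determines the
distribution of the boundary parameter and a weighted distribution of the
normal curvature of $Y$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
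\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Zeta functions and singularities in codimension two}

On a smooth compact manifold, the zeta function of the Laplacian is
meromorphic on $\C$. Kirsten, Loya, and Park \cite{KLP1} found that this
fails as soon as functions on a planar disc are allowed a logarithmic
singularity at the center. After multiplication by $r^{1/2}$, the radial
part of that problem is
\begin{equation}\label{model}
-\frac{d^2}{dr^2}-\frac1{4r^2}\qquad\text{over}\quad[0,R],
\end{equation}
and its zeta function has exactly one branch point, at $s=0$.

The operator \eqref{model} governs the normal directions to every
submanifold of codimension two, for example a knot in $\R^3$. In this
generality there is no separation of variables, the deficiency indices are
infinite, and the boundary parameter becomes a function on the submanifold.
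We shall determine the structure of the spectral functions in this setting.
The single branch point turns out to be a feature of the flat model. As soon
as the submanifold bends, there is an infinite sequence of branch points,
and no choice of potential or boundary parameter removes any one of them.

\subsection{Self-adjoint realizations}

Let $M$ be a compact Riemannian manifold of dimension $d+2$, $d\geq0$, and
let
\[
P=\Delta_M+V,\qquad V\in C^\infty(M,\R),
\]
where $\Delta_M$ is the nonnegative Laplacian. If $M$ has a boundary, we fix
a Dirichlet or a smooth real Robin condition there. Let $Y\neq\emptyset$ be
a closed embedded submanifold of dimension $d$ in the interior of $M$, not
necessarily connected. For a point near $Y$, let $r$ be its distance to $Y$
and $y\in Y$ its nearest point. The usual self-adjoint realization of $P$ on
$M$, which is the Friedrichs realization on $M\setminus Y$, is denoted by
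$P_F$.

Let $\theta:Y\to[0,\pi)\setminus\{\pi/2\}$ be such that $\tan\theta$ is
smooth, and put
\[
\kappa:=\log2-\gamma-\tan\theta\in C^\infty(Y),
\]
with $\gamma$ the Euler constant. Let $\dD_\theta$ consist of all $\phi\in
C^\infty(M\setminus Y)$ that satisfy the condition on $\partial M$, have
$P\phi\in L^2(M\setminus Y)$, and for some $c_1,c_2\in C^\infty(Y)$ satisfy
\begin{equation}\label{bc}
\phi=c_1(y)+c_2(y)\log r+o(1),\qquad \cos\theta\,c_1+\sin\theta\,c_2=0,
\end{equation}
uniformly as $r\to0$. In Section \ref{sec-sa} we show that $P$ is
essentially self-adjoint on $\dD_\theta$, and that its closure $P_\theta$ is
bounded below and has discrete spectrum. As usual,
$\zeta(s,P_\theta)=\sum_{\lambda_i\ne0}\lambda_i^{-s}$. The finitely many
negative eigenvalues contribute an entire function for any choice of their
arguments.

\subsection{The resolvent, heat kernel, and zeta function}

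We write $z=-\lambda$ for the spectral parameter. The result to be extended
is the following.

\begin{theorem}[{Cf.\ \cite[Thm.\ 1.2]{KLP1}}]\label{thm-known}
Let $\Delta_L$ be a realization of \eqref{model} with separated boundary
conditions and angle $\theta\neq\pi/2$ at $r=0$.
\begin{enumerate}[(1)]
\item As $|z|\to\infty$ in a sector $|\arg z|\le\vartheta<\pi$,
\[
\Tr(\Delta_L+z)^{-1}\sim\frac1{z(\log z-2\kappa)}+\sum_{k\ge1}b_kz^{-k/2}.
\]
\item As $t\to0$,
\[
\Tr e^{-t\Delta_L}\sim-\int_1^\infty\frac{e^{-tx}\,dx}{x((\log
x-2\kappa)^2+\pi^2)}+\sum_{k\ge0}\beta_kt^{(k-1)/2}.
\]
\item The function $\zeta(s,\Delta_L)+\pi^{-1}e^{-2s\kappa}\sin(\pi s)\log s$
is meromorphic on $\C$, with poles only at $s=\frac12-k$, $k=0,1,2,\ldots$.
\end{enumerate}
\end{theorem}

For isolated singularities much more is now known. Following Mooers
\cite{Moo}, Kirsten, Loya, and Park \cite{KLP2} treated all self-adjoint
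extensions on exact conic manifolds and found examples with countably many
branch points. Gil, Krainer, and Mendoza \cite{GKM} obtained the resolvent
trace expansion for general elliptic cone operators, with coefficients that
may be rational in $\log z$. Fucci and Stanfill \cite{FS} found branch
points at all nonpositive integers for P\"oschl--Teller potentials.

For singular sets of positive dimension, Solodukhin \cite{Sol} studied the
product $\R^2\times Y$ with constant coupling. The closest work to ours is
that of Vertman \cite{Ver}, who expands the heat trace of the Hodge
Laplacian on edge spaces. There the boundary condition has constant
coefficients, and the metric agrees with a model edge metric up to
$\Oo(r^2)$, which for a submanifold forces it to be totally geodesic.
Logarithmic conditions are admitted in \cite{Ver} when the edge is
zero-dimensional or Euclidean. For curves in $\R^3$, the operators $P_\theta$
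are known as $\delta$-interactions. Their eigenvalues and scattering theory
are studied in \cite{EK,BFKLR}, among many other papers.

Our first result holds for all $M$, $V$, $Y$, and $\theta$ as above. Put
\[
s_j:=\frac d2-j,\qquad j=0,1,2,\ldots.
\]

\begin{theorem}\label{thm-main}
There are entire functions
\begin{equation}\label{rho}
\rho_j(u)=\frac{(4\pi)^{-d/2}}{\Gamma(u+1)}\int_Ye^{2u\kappa(y)}a_j(y,u)\,dy,
\qquad a_0=1,
\end{equation}
for which the three statements below hold for every $J\in\N$. Each $a_j$ is
a finite sum of smooth, locally determined functions of $y$ times rational
functions of $u$, whose poles are simple and lie at negative integers.
\begin{enumerate}[(1)]
\item For every integer $N>d/2$, as $|z|\to\infty$ with $|\arg
z|\le\vartheta<\pi$,
\begin{multline*}
\Tr\big((P_\theta+z)^{-N}-(P_F+z)^{-N}\big)\\
=\sum_{j<J}\frac{z^{s_j-N}}{\Gamma(N)}\int_0^\infty\Gamma(u+N-s_j)\,
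\rho_j(u)\,z^{-u}\,du+\Oo(|z|^{s_J-N}).
\end{multline*}
\item As $t\to0$,
\[
\Tr e^{-tP_\theta}=\Tr e^{-tP_F}+\sum_{j<J}t^{-s_j}\int_0^\infty
\rho_j(u)\,t^u\,du+\Oo(t^{-s_J}).
\]
\item With a function $\zeta_J$ holomorphic for $\Re s>s_J$,
\[
\zeta(s,P_\theta)=\zeta(s,P_F)-\frac1{\Gamma(s)}\sum_{j<J}\rho_j(s_j-s)
\log(s-s_j)+\zeta_J(s).
\]
Thus $s_j$ is a logarithmic branch point if and only if $\rho_j\not\equiv0$.
In particular, $s=d/2$ always is one.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{thm-known} is the case where $M$ is a flat disc, $Y$ is its
center, and $V=0$. Then $P_\theta$ and $P_F$ differ only on radial
functions, where they are equivalent to $\Delta_L$ and to the Friedrichs
realization of \eqref{model}. The latter has the standard expansions
\cite[Thm.\ 1.1]{KLP1}. Moreover $\rho_0(u)=e^{2u\kappa}/\Gamma(u+1)$, and
$\rho_j=0$ for $j\geq1$ by Corollary \ref{cor}(2) below. This gives (1) at
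once and (3) by the reflection formula for $\Gamma$. Part (2) follows from
Ramanujan's identity \cite[Ch.\ XI]{Har}
\[
\int_0^\infty\frac{t^u\,du}{\Gamma(u+1)}=e^t-\int_0^\infty
\frac{e^{-tx}\,dx}{x(\pi^2+\log^2x)}.
\]
\end{remark}

\begin{remark}
By Watson's lemma, the $j$-th integral in (2) has the expansion
$\sum_{n\ge0}\rho_j^{(n)}(0)|\log t|^{-n-1}$. Leaving the integrals
unexpanded is what makes remainders of power size possible. For $d=0$,
expansions of the type (1) belong to the theory in \cite{GKM}, so the case
of interest is $d\ge1$. We do not treat the general cone cross sections
allowed in \cite{KLP2,GKM,Ver}.
\end{remark}

\subsection{Explicit formulas at the branch points}

Let $\II$ be the second fundamental form of $Y$, let $H=\operatorname{tr}\II$,
and let $S_M,S_Y$ be the scalar curvatures. Put
\[
T:=\operatorname{tr}\big(\Ric_M|_{TY}\big)-S_Y,\qquad W:=|H|^2+2|\II|^2 .
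\]

\begin{theorem}\label{thm-rho1}
We have
\[
\rho_1(u)=\frac{(4\pi)^{-d/2}}{\Gamma(u+1)}\int_Ye^{2u\kappa}\bigg(
\frac{S_M}6-V+\frac{uT-2u^3|\nabla\kappa|^2}{6(u+1)}
+\frac{uW}{12(u+2)}\bigg)dy.
\]
\end{theorem}

For a curve in $\R^3$, the last term tends to $|\II|^2/4$ as $u\to\infty$,
in agreement with the strong coupling potential of \cite{EK}. At $u=-2$ it
is the only term that survives the zero of $1/\Gamma(u+1)$. Our next result
isolates the second fundamental form in the same way at every order. For a
polynomial $p$ on a $d$-dimensional Euclidean space, write
\[
\langle p\rangle:=\pi^{-d/2}\int p(\xi)\,e^{-|\xi|^2}d\xi .
\]

\begin{theorem}\label{thm-all}
Let $d\geq1$ and $j\geq1$. Let $\eta_j$ be the coefficient of $X^j$ in the
formal power series $\exp\big((1-3j)F(X)\big)$, where
\[
F(X):=\sum_{n\ge1}\frac{(3n-1)!}{3^n\,n!}X^n .
\]
Then $\eta_j\neq0$, and
\[
\rho_j(1-3j)=\frac{(4\pi)^{-d/2}\,\eta_j}{1-3j}\int_Ye^{(2-6j)\kappa}\,
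\big\langle|\II(\xi,\xi)|^{2j}\big\rangle\,dy .
\]
In particular, if $Y$ is not totally geodesic, then every one of the points
$d/2,\ d/2-1,\ d/2-2,\ldots$ is a logarithmic branch point of
$\zeta(s,P_\theta)$.
\end{theorem}

By the distribution of a function we mean the push-forward of the measure
under that function.

\begin{corollary}\label{cor}
The following statements hold.
\begin{enumerate}[(1)]
\item The spectrum of $P_\theta$ alone determines $d$, every $\rho_j$, and
the distribution of $\kappa$ on $(Y,dy)$. If $d\geq1$, it also determines
the distribution of $e^{-3\kappa}|\II(\omega,\omega)|$ on the unit tangent
bundle of $Y$ with the measure $e^{2\kappa}d\omega\,dy$. In particular, it
determines whether $Y$ is totally geodesic.
\item Suppose that $M$ is flat and $V=0$ near $Y$. Then $\zeta(s,P_\theta)$
has only one branch point if and only if $Y$ is totally geodesic and
$\theta$ is locally constant.
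\item Let $(M,V,Y,\theta)$ and $(M',V',Y',\theta')$ be isospectral, where
$M$ and $M'$ are Euclidean domains. If $Y$ is a round sphere of dimension
$d\geq1$ and $\theta$ is constant, then $Y'$ is congruent to $Y$ and
$\theta'=\theta$.
\end{enumerate}
\end{corollary}

For example, for a closed curve with constant $\theta$, the spectrum
determines the length and all even moments of the curvature, and hence the
maximum and minimum of the curvature.

The paper is organized as follows. In Section \ref{sec-bdy} we introduce an
operator $\Lambda(z)$ on $Y$, which takes the place of the number $\log
z-2\kappa$, and invert it. In Section \ref{sec-sa} we use it to construct
$P_\theta$. Theorem \ref{thm-main} is proved in Sections \ref{sec-res} and
\ref{sec-heat}, Theorem \ref{thm-rho1} in Section \ref{sec-rho1}, Theorem
\ref{thm-all} in Section \ref{sec-all}, and Corollary \ref{cor} in Section
\ref{sec-inv}.

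%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The boundary operator}\label{sec-bdy}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Unless otherwise stated, $z$ is real and sufficiently large, and $\dist$ is
the distance in $M$. We use the Minakshisundaram--Pleijel expansion of the
kernel $K$ of $e^{-tP_F}$ (see \cite[Ch.\ 2]{BGV}; the construction is local
in the interior). After Borel summation, it says that for $x'$ near $Y$,
\begin{equation}\label{MP}
K(t,x,x')=(4\pi t)^{-d/2-1}e^{-\dist(x,x')^2/4t}\,U(t,x,x')+K_\infty(t,x,x').
\end{equation}
Here $U$ is smooth up to $t=0$ and is supported where $t\le1$ and
$\dist(x,x')$ is as small as we please. Every derivative of $K_\infty$ is
$\Oo(t^ne^{Ct})$ for all $n$. Moreover,
\begin{equation}\label{U}
\begin{split}
U(0,x,\exp_xv)&=1+\tfrac1{12}\Ric_M(v,v)+\Oo(|v|^3),\\
\partial_tU(0,x,x)&=\tfrac16S_M-V .
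\end{split}
\end{equation}

Let $\Rr(z)=(P_F+z)^{-1}$, and let $\tau:H^2(M)\to H^1(Y)$ be restriction to
$Y$. Define $G(z):=(\tau\Rr(z))^*:L^2(Y)\to L^2(M)$, so that
\[
G(z)\varphi(x)=\int_0^\infty e^{-tz}\int_YK(t,x,y')\varphi(y')\,dy'\,dt .
\]
On $M\setminus Y$ this function is smooth, is annihilated by $P+z$, and
satisfies the condition on $\partial M$. Let $E(t)$ be the operator on $Y$
with kernel $4\pi t\,K(t,y,y')$. For $\varphi\in C^\infty(Y)$ define
\begin{equation}\label{Lambda}
\Lambda(z)\varphi:=(\log z-2\kappa)\varphi+\int_0^\infty
e^{-tz}\big(\varphi-E(t)\varphi\big)\frac{dt}t .
\end{equation}
Boundary operators built from the heat kernel in this manner appear in
\cite{Moo,KT,Ver}.

\begin{lemma}\label{lem-G}
For $\varphi\in C^\infty(Y)$ we have $G(z)\varphi=c_1(y)+c_2(y)\log r+o(1)$
uniformly as $r\to0$, where
\[
c_2=-\frac{\varphi}{2\pi},\qquad
c_1+\tan\theta\,c_2=-\frac1{4\pi}\Lambda(z)\varphi .
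\]
The operator $\Lambda(z)$ is symmetric, and $\Lambda'(z)=4\pi G(z)^*G(z)$.
\end{lemma}

\begin{proof}
For $x$ near $Y$, the function $\dist(x,\cdot)^2$ on $Y$ attains its minimum
$r^2$ only at $y$, and this minimum is nondegenerate. Laplace's method with
parameter $x$, applied to \eqref{MP}, gives
\[
\int_YK(t,x,y')\varphi(y')\,dy'=\frac{\widetilde\varphi(x)}{4\pi
t}\,e^{-r^2/4t}+B(t,x).
\]
Here $\widetilde\varphi$ is smooth with $\widetilde\varphi|_Y=\varphi$, and
$B$ is continuous for $t>0$ and is $\Oo(e^{Ct})$ uniformly in $x$. On $Y$ we
have $4\pi tB=E(t)\varphi-\varphi$, so \eqref{Lambda} converges. Next,
\[
\int_0^\infty e^{-tz-r^2/4t}\frac{dt}t=2K_0(r\sqrt z)
=-2\log r-\log z+2\log2-2\gamma+o(1),
\]
where $K_0$ is the modified Bessel function. Since
$\widetilde\varphi(x)-\varphi(y)=\Oo(r)$, the first assertion follows by
dominated convergence in the term containing $B$. Symmetry of $\Lambda$
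follows from that of $E(t)$. Finally, by the semigroup property,
\[
\Lambda'(z)=\int_0^\infty e^{-tz}E(t)\,dt=4\pi\,\tau\Rr(z)G(z).\qedhere
\]
\end{proof}

We use the standard pseudodifferential calculus with parameter \cite[\S9]{Shu}.
In a chart of $Y$ put
\[
w:=z+|\xi|_y^2,\qquad L:=\log w-2\kappa(y)\geq1 .
\]
Let $S^\mu$ be the class of symbols with
$|\partial_y^\alpha\partial_\xi^\beta a|\le C_{\alpha\beta}\,w^{(\mu-|\beta|)/2}$,
and let $\Psi^\mu$ be the corresponding class of families of operators on
$Y$. The kernels of elements of $\Psi^{-\infty}$ are $\Oo(z^{-\infty})$ in
$C^\infty$. Symbols compose by
\[
a\#b\sim\sum_\alpha\frac1{\alpha!}\,\partial_\xi^\alpha a\,D_y^\alpha b,
\qquad D=-i\partial .
\]

A \emph{monomial} is a function
\[
c(y)\,\xi^\beta w^{-m}L^{-l},\qquad m,l\in\N_0,
\]
with $c$ smooth. Its \emph{degree} is $|\beta|-2m$. On sums of monomials,
$\partial_y$ preserves the degree, $\partial_\xi$ lowers it by one, and
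$\partial_z$ lowers it by two. Hence a monomial of degree $-n$ lies in
$S^{-n}$.

\begin{lemma}\label{lem-symbol}
For every $\delta>0$ we have $\Lambda\in\Psi^\delta$, with symbol
$\sigma\sim\sum_{n\geq0}\sigma_n$. Here $\sigma_0=L$, and for $n\geq1$,
$\sigma_n$ is a finite sum of monomials of degree $-n$ with $l=0$. For
$p\geq1$ we have $\partial_z^p\Lambda\in\Psi^{-2p}$, with symbol
$\sim\sum_n\partial_z^p\sigma_n$.
\end{lemma}

\begin{proof}
The contribution of $K_\infty$ and all its $z$-derivatives lie in
$\Psi^{-\infty}$. The rest of $E(t)$ has the symbol
\begin{equation}\label{e}
e(t,y,\xi)=(4\pi t)^{-d/2}\int e^{iv\cdot\xi}\,e^{-\dist(y,y+v)^2/4t}\,
\widetilde U(t,y,v)\,dv,
\end{equation}
where $\widetilde U(t,y,v)$ is $U(t,y,y+v)$ times the Riemannian density of
$Y$ at $y+v$. Put $t=\varepsilon^2$ and $v=\varepsilon\omega$. The function
$\dist(y,y+\varepsilon\omega)^2/\varepsilon^2$ is smooth, and it is at least
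$c|\omega|^2$ on the support of $\widetilde U$. Therefore
\[
e^{-\dist(y,y+\varepsilon\omega)^2/4\varepsilon^2}\,
\widetilde U(\varepsilon^2,y,\varepsilon\omega)
\]
is a smooth function of $(\varepsilon,y)$ with values in the Schwartz
functions of $\omega$. It is invariant under
$(\varepsilon,\omega)\mapsto(-\varepsilon,-\omega)$. Its $n$-th Taylor
coefficient in $\varepsilon$ is thus $e^{-|\omega|_y^2/4}$ times a
polynomial in $\omega$ with the parity of $n$. Taking Fourier transforms, we
get
\[
e=e_0+\cdots+e_{n-1}+t^{n/2}r_n(t,y,\sqrt t\,\xi),\qquad e_0=e^{-t|\xi|_y^2}.
\]
Here $r_n$ and its $y$-derivatives are bounded in Schwartz space, uniformly
for $t>0$. For $n\geq1$, $e_n$ is a finite sum of terms $c(y)t^m\xi^\beta e_0$
with $m\in\N$ and $2m-|\beta|=n$.

Now insert this into
\begin{equation}\label{sigma}
\sigma=\log z-2\kappa+\int_0^\infty e^{-tz}\big(1-e(t,y,\xi)\big)\frac{dt}t .
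\end{equation}
Replacing $e$ by $e_0$ gives $L$, by Frullani's integral. A term
$ct^m\xi^\beta e_0$ contributes $-c\,\Gamma(m)\xi^\beta w^{-m}$. After
applying $\partial_y^\alpha\partial_\xi^\beta\partial_z^p$, the contribution
of the remainder is bounded, for $n\geq1$ and $A$ large, by
\[
C\int_0^\infty t^{(n+|\beta|)/2+p-1}(1+tw)^{-A}\,dt=C'w^{-(n+|\beta|)/2-p}.
\qedhere
\]
\end{proof}

\begin{proposition}\label{prop-inv}
For large $z$, $\Lambda(z)$ is bijective on $C^\infty(Y)$, and
$\Lambda^{-1}\in\Psi^0$. Its symbol is $q\sim\sum q_n$, where $q_0=L^{-1}$ and
\begin{equation}\label{rec}
q_n=-L^{-1}\sum_{\substack{n'+n''+|\alpha|=n\\ n'<n}}\frac1{\alpha!}\,
\partial_\xi^\alpha q_{n'}\,D_y^\alpha\sigma_{n''}.
\end{equation}
Each $q_n$ is a finite sum of monomials of degree $-n$ with $l\geq1$.
Moreover $\partial_z^p\Lambda^{-1}\in\Psi^{-2p}$, with symbol
$\sim\sum_n\partial_z^pq_n$.
\end{proposition}

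\begin{proof}
Choose $Q\in\Psi^0$ with symbol $L^{-1}$ modulo $S^{-1}$. Then $\Id-Q\Lambda$
and $\Id-\Lambda Q$ lie in $\Psi^{-1/2}$. Asymptotic summation of the
Neumann series gives a two-sided parametrix in $\Psi^0$ with errors in
$\Psi^{-\infty}$. For large $z$, an element of $\Id+\Psi^{-\infty}$ has an
inverse of the same kind. This proves the first assertion.

The recursion \eqref{rec} says that $q\#\sigma\sim1$, and a left inverse
modulo $S^{-\infty}$ must agree with the two-sided one. The form of $q_n$
follows by induction, because $\sigma_0$ never occurs undifferentiated in
\eqref{rec}. Finally, $\Lambda'$ is bounded and smooth in $z$, so
$\partial_z\Lambda^{-1}=-\Lambda^{-1}\Lambda'\Lambda^{-1}$. Since
$\partial_z$ is a derivation of $\#$, the same identity holds for the formal
symbols. Iterating it gives the last assertion.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
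\section{Self-adjoint realizations}\label{sec-sa}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Formulas of Krein type are the standard way to construct singular
perturbations; see \cite{Pos,BFKLR}. We give the argument in order to
identify the resulting operator with the boundary condition \eqref{bc}.

\begin{proposition}\label{prop-krein}
The operator $P$ is essentially self-adjoint on $\dD_\theta$, and for large $z$,
\begin{equation}\label{krein}
(P_\theta+z)^{-1}=\Rr(z)+4\pi\,G(z)\Lambda(z)^{-1}G(z)^* .
\end{equation}
The operator $P_\theta$ is bounded below, and the $n$-th singular value of
its resolvent is $\Oo(n^{-2/(d+2)})$.
\end{proposition}

\begin{proof}
Denote the right side of \eqref{krein} by $\Rr_\theta$. It is bounded and
self-adjoint. If $\psi\in C^\infty(M)$, then $\Rr\psi$ is smooth and
restricts to $G^*\psi$ on $Y$. By Lemma \ref{lem-G},
$\Rr_\theta\psi\in\dD_\theta$ and $(P+z)\Rr_\theta\psi=\psi$ off $Y$.

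Conversely, let $\phi\in\dD_\theta$, and put $\psi=(P+z)\phi$,
$\varphi=-2\pi c_2$, and $f=\phi-G\varphi$. Then $f$ extends continuously to
$M$, and $(P+z)f=\psi$ off $Y$. Take a smooth $\chi$ equal to $1$ on
$(-\infty,1]$ and to $0$ on $[2,\infty)$, and let
$\chi_\varepsilon=\chi(-\varepsilon\log r)$. Since $\Delta_M\log r=\Oo(1/r)$,
we have
\[
\nabla\chi_\varepsilon=\Oo(\varepsilon/r),\qquad
\Delta_M\chi_\varepsilon=\Oo(\varepsilon^2/r^2+\varepsilon/r),
\]
with supports in $e^{-2/\varepsilon}\le r\le e^{-1/\varepsilon}$. Both are
$\Oo(\varepsilon)$ in $L^1(M)$. Multiplying test functions by
$\chi_\varepsilon$ and using that $f$ is bounded, we see that $(P+z)f=\psi$
holds across $Y$. Hence $f=\Rr\psi$, and $f|_Y=\tau f=G^*\psi$ because $f$
is continuous. By Lemma \ref{lem-G}, condition \eqref{bc} now reads
$\Lambda\varphi=4\pi G^*\psi$. Thus $\phi=\Rr_\theta\psi$.

The closure of the graph of $P+z$ on $\dD_\theta$ is therefore
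$\{(\Rr_\theta\psi,\psi):\psi\in L^2(M)\}$. The range of $\Rr_\theta$
contains the dense space $\dD_\theta$, so $\Rr_\theta$ is injective and
$P_\theta+z=\Rr_\theta^{-1}$ is self-adjoint. As this holds for all large
$z$, $P_\theta$ is bounded below. Finally, $G^*$ maps into $H^1(Y)$, so the
last term of \eqref{krein} has singular values $\Oo(n^{-2/d})$, or finite
rank if $d=0$. Weyl's law for $P_F$ completes the proof.
\end{proof}

The next lemma is the analogue of the trace formulas for boundary value
problems in \cite{BLL}.

\begin{lemma}\label{lem-trace}
For an integer $N>d/2$, the operator $(P_\theta+z)^{-N}-(P_F+z)^{-N}$ is of
trace class, and its trace is
\[
Z_N(z):=\frac1{\Gamma(N)}\Tr\,(-\partial_z)^{N-1}\big(\Lambda^{-1}\Lambda'\big).
\]
\end{lemma}

\begin{proof}
By \eqref{krein}, the operator equals
$4\pi\,\Gamma(N)^{-1}(-\partial_z)^{N-1}(G\Lambda^{-1}G^*)$. Leibniz's rule
expands the derivative into terms
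$(\partial_z^aG)(\partial_z^b\Lambda^{-1})(\partial_z^cG^*)$ with
$a+b+c=N-1$. Now $\partial_z^cG^*$ maps $L^2(M)$ to $H^{2c+1}(Y)$, and
$\partial_z^b\Lambda^{-1}$ maps $L^2(Y)$ to $H^{2b}(Y)$. So each term, and
each of its cyclic permutations, has singular values $\Oo(n^{-2N/d})$, or
finite rank if $d=0$. We may therefore move the first factor to the end
under the trace. Summing again and using $\Lambda'=4\pi G^*G$ gives the result.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Trace of the resolvent}\label{sec-res}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

At a fixed $y$, the functions $\xi_1,\ldots,\xi_d,w^{-1},L^{-1}$ of
$(\xi,z)$ are algebraically independent. We can therefore define a linear
map $\Bb$ on sums of monomials with $l\geq1$ by
\begin{equation}\label{B}
\Bb\big(\xi^\beta w^{-m}L^{-l}\big)(u):=\langle\xi^\beta\rangle\,
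\frac{u^{l-1}}{(l-1)!\;\Gamma(u+m)} .
\end{equation}
Its values are entire functions of $u$. Here and below, $\langle\cdot\rangle$
and $d\xi$ refer to the Euclidean structure of $T_y^*Y$.

\begin{lemma}\label{lem-int}
Let $b$ be a monomial of degree $-n$ with $l\ge1$, and let $p\in\N_0$ be
such that $\nu:=p+(n-d)/2>0$. Then
\[
(2\pi)^{-d}\int(-\partial_z)^pb\,d\xi=(4\pi)^{-d/2}z^{-\nu}\int_0^\infty
\Gamma(u+\nu)\,e^{2u\kappa}\,\Bb b(u)\,z^{-u}\,du .
\]
Both sides vanish if $n$ is odd.
\end{lemma}

\begin{proof}
Use successively
\begin{gather*}
L^{-l}=\int_0^\infty\frac{u^{l-1}}{(l-1)!}\,e^{2u\kappa}w^{-u}\,du,\\
(-\partial_z)^pw^{-m-u}=\frac1{\Gamma(u+m)}\int_0^\infty t^{p+m+u-1}e^{-tw}\,dt,\\
(2\pi)^{-d}\int\xi^\beta e^{-t|\xi|^2}d\xi=(4\pi t)^{-d/2}\,t^{-|\beta|/2}
\langle\xi^\beta\rangle,
\end{gather*}
and then integrate in $t$. All integrals converge absolutely when $\log
z>2\kappa$. If $n$ is odd, so is $|\beta|$, and $\langle\xi^\beta\rangle=0$.
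\end{proof}

Expansions in terms of such integrals are unique. Indeed, let $f$ be
analytic on $[0,\infty)$ with at most exponential growth, and suppose that
$\int_0^\infty f(u)z^{-u}du=\Oo(z^{-1})$. By Watson's lemma, with large
parameter $\log z$, all Taylor coefficients of $f$ at $0$ vanish. Hence $f=0$.

\begin{proof}[Proof of Theorem \ref{thm-main}(1)]
The symbol of $\Lambda^{-1}\Lambda'$ is $q\#\partial_z\sigma\sim\sum b_n$.
Here $b_0=w^{-1}L^{-1}$, and $b_n$ is a finite sum of monomials of degree
$-n-2$ with $m,l\geq1$. Define
\[
a_j(y,u):=\Gamma(u+1)\,\Bb b_{2j}(u).
\]
By \eqref{B}, the $a_j$ have the stated form, $a_0=1$, and the functions
\eqref{rho} are entire. Apply Lemma \ref{lem-int} with $p=N-1$ to expand the
kernel of $(-\partial_z)^{N-1}(\Lambda^{-1}\Lambda')$ on the diagonal. The
remainder after $b_{2J-1}$ lies in $S^{-2N-2J}$ and contributes
$\Oo(z^{s_J-N})$. By uniqueness, $a_j$ does not depend on the chart.
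Integrating over $Y$ and using Lemma \ref{lem-trace}, we obtain (1) for real $z$.

To pass to sectors, fix $\vartheta<\vartheta'<\pi$. By Proposition
\ref{prop-krein}, $(P_\theta+z)^{-N-1}$ and $(P_F+z)^{-N-1}$ are bounded in
trace norm for $|\arg z|\le\vartheta'$ and $|z|\geq C$. Integrating from a
real point shows that the operator in (1) is of trace class in this region,
and that its trace $Z_N(z)$ is holomorphic and $\Oo(|z|)$. For $C$ large,
the $j$-th term of (1) is holomorphic and $\Oo(|z|^{s_j-N})$ there, because
$\Gamma(u+N-s_j)\rho_j(u)$ grows at most exponentially as $u\to+\infty$.

Let $f$ be the remainder after $J'$ terms, and let $A=N-s_{J'}$. On each of
the two regions $|z|\ge C$, $0\le\pm\arg z\le\vartheta'$, the function
\[
\log|f(z)/z|+(A+1)\Big(1-\frac{|\arg z|}{\vartheta'}\Big)\log|z|
\]
is subharmonic, is bounded above on the boundary, and is at most
$\Oo(\log|z|)$. By the Phragm\'en--Lindel\"of principle it is bounded above.
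Thus $f=\Oo(|z|^{1-(A+1)(1-\vartheta/\vartheta')})$ for $|\arg
z|\le\vartheta$. Taking $J'$ large and absorbing the terms with $J\le j<J'$
into the error proves (1).
\end{proof}

For explicit calculations it is useful to know that $\rho_j$ can be read off
from $\Lambda^{-1}$ alone.

\begin{proposition}\label{prop-q}
The function $\Bb q_{2j}$ does not depend on the chart, and
\begin{equation}\label{urho}
u\,\rho_j(u)=(4\pi)^{-d/2}\int_Ye^{2u\kappa}\,\Bb q_{2j}(u)\,dy .
\end{equation}
\end{proposition}

\begin{proof}
The first assertion follows from Lemma \ref{lem-int} and uniqueness, applied
to the kernel of $(-\partial_z)^N\Lambda^{-1}$ on the diagonal.

Replace $2\kappa$ by $2\kappa+c$, with $c$ constant. This replaces $\sigma$
by $\sigma-c$, leaves $\partial_z\sigma$ unchanged, and replaces $L$ by
$L-c$ in every $q_n$ and $b_n$. Differentiating the formal identity
$q\#(\sigma-c)=1$ gives $\partial_cq=q\#q$. The symbol of
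$\Lambda^{-2}\Lambda'$ is therefore $\sum\partial_cb_n|_{c=0}$. Since
$\partial_c$ sends $L^{-l}$ to $lL^{-l-1}$, we have
$\Bb(\partial_cb_n)=u\,\Bb b_n$. On the other hand, Leibniz's rule and
cyclicity of the trace give
\[
\Tr(-\partial_z)^{N-1}(\Lambda^{-2}\Lambda')
=\Tr(-\partial_z)^{N-1}(\Lambda^{-1}\Lambda'\Lambda^{-1})
=\Tr(-\partial_z)^N\Lambda^{-1}.
\]
Expanding both ends by Lemma \ref{lem-int} and comparing yields \eqref{urho}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The heat trace and the $\zeta$-function}\label{sec-heat}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Put $\Theta(t):=\Tr e^{-tP_\theta}-\Tr e^{-tP_F}$.

\begin{proof}[Proof of Theorem \ref{thm-main}(2)]
Take $N>d/2+1$. Let $\mathcal C_t$ be the boundary of $\{|z|\geq1/t,\ |\arg
z|\le3\pi/4\}$, oriented upward. For small $t$,
\[
\frac{t^{N-1}}{\Gamma(N)}\,\Theta(t)=\frac1{2\pi i}\int_{\mathcal C_t}
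e^{tz}Z_N(z)\,dz .
\]
Insert the expansion (1). After the substitution $z\mapsto z/t$, the
remainder is seen to contribute $\Oo(t^{N-1-s_J})$. In the other terms we
exchange the order of integration, which absolute convergence permits, and
use Hankel's formula
\[
\frac1{2\pi i}\int_{\mathcal C_t}e^{tz}z^{-(u+N-s_j)}\,dz
=\frac{t^{u+N-s_j-1}}{\Gamma(u+N-s_j)} .\qedhere
\]
\end{proof}

The logarithms in the zeta function come from the following elementary fact.

\begin{lemma}\label{lem-log}
Let $\rho$ be entire and integrable over $[0,\infty)$. Then
\[
\int_0^\infty\frac{\rho(u)}{u+s}\,du+\rho(-s)\log s
\]
extends from $\Re s>0$ to an entire function.
\end{lemma}

\begin{proof}
For every $A>0$ the expression equals
\[
\int_0^A\frac{\rho(u)-\rho(-s)}{u+s}\,du+\rho(-s)\log(A+s)
+\int_A^\infty\frac{\rho(u)}{u+s}\,du,
\]
which is holomorphic for $\Re s>-A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(3)]
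For large $\Re s$ we have, modulo entire functions,
\[
\zeta(s,P_\theta)-\zeta(s,P_F)\equiv\frac1{\Gamma(s)}\int_0^1t^{s-1}\Theta(t)\,dt .
\]
The nonpositive eigenvalues do not affect this, because
$\Gamma(s)^{-1}\int_0^1t^{s-1}e^{-t\lambda}dt$ is entire for every $\lambda$.
The remainder in (2) contributes a function holomorphic for $\Re s>s_J$. By
\eqref{rho}, $\rho_j$ is integrable over $[0,\infty)$, and the $j$-th term
of (2) contributes
\[
\frac1{\Gamma(s)}\int_0^\infty\frac{\rho_j(u)}{u+s-s_j}\,du .
\]
Now apply Lemma \ref{lem-log}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The second branch point}\label{sec-rho1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The embedding of $Y$ enters through the familiar comparison of chord and arc,
\begin{equation}\label{chord}
\dist(y,\exp^Y_yv)^2=|v|^2-\tfrac1{12}|\II(v,v)|^2+\Oo(|v|^5).
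\end{equation}
To check it, write a unit speed geodesic of $Y$ in normal coordinates of $M$
at $y$ as $x\omega+x^2\omega_2/2+x^3\omega_3/6+\Oo(x^4)$. Then
$\omega_2=\II(\omega,\omega)$ is orthogonal to $\omega$, and unit speed
forces $\omega\cdot\omega_3=-|\omega_2|^2$. Taking the squared norm gives
\eqref{chord}.

In this section and the next we use normal coordinates of $Y$ centered at an
arbitrary point, and we evaluate $q$ at $y=0$. We write
$h_t(v)=(4\pi t)^{-d/2}e^{-|v|^2/4t}$.

\begin{proof}[Proof of Theorem \ref{thm-rho1}]
By \eqref{urho}, we must compute $\Gamma(u)\Bb q_2$, and we may assume $u>0$.
Put $k=2\kappa$, write $k_\mu,k_{\mu\nu}$ for its derivatives, and let
$\partial_\mu=\partial/\partial\xi_\mu$. Repeated indices are summed.

If $E(t)$ is replaced by $e^{-t\Delta_Y}$ in \eqref{Lambda}, the result is
\[
\Lambda^Y=\log(z+\Delta_Y)-k .
\]
Lemma \ref{lem-symbol} and Proposition \ref{prop-inv} apply to $\Lambda^Y$
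with the same proofs. Call its symbol $\sigma^Y$. By \eqref{U} and
\eqref{chord}, $\sigma_n=\sigma_n^Y$ throughout the chart for $n=0,1$. At
$y=0$ we have $\sigma_1=0$ and $\partial_yw=0$. Hence \eqref{rec} gives
$q_1=-ik_\nu L^{-1}\partial_\nu L^{-1}$ and
$q_2=q^{(\mathrm a)}+q^{(\mathrm b)}+q^{(\mathrm c)}$. Here $q^{(\mathrm a)}$
is the value of $q_2$ for $\Lambda^Y$ with $k$ replaced by the constant
$k(0)$, and
\begin{align*}
q^{(\mathrm b)}&=-\tfrac12k_{\mu\nu}L^{-1}\partial_\mu\partial_\nu L^{-1}
-k_\mu k_\nu L^{-1}\partial_\mu(L^{-1}\partial_\nu L^{-1}),\\
q^{(\mathrm c)}&=L^{-2}(\sigma_2^Y-\sigma_2).
\end{align*}

(a) For constant $k$, the spectral theorem gives
\[
(-\partial_z)^N(\Lambda^Y)^{-1}=\int_0^\infty\frac{e^{uk}}{\Gamma(u)}
\int_0^\infty t^{N+u-1}e^{-tz}e^{-t\Delta_Y}\,dt\,du .
\]
On the diagonal, the kernel of $e^{-t\Delta_Y}$ is $(4\pi
t)^{-d/2}(1+tS_Y/6+\Oo(t^2e^t))$. Comparison with Lemma \ref{lem-int} shows that
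\[
\Gamma(u)\Bb q^{(\mathrm a)}=S_Y/6 .
\]

(b) Carrying out the differentiations, we find
\begin{align*}
q^{(\mathrm b)}={}&k_{\mu\nu}\big(\delta_{\mu\nu}w^{-1}L^{-3}
-2\xi_\mu\xi_\nu w^{-2}(L^{-3}+2L^{-4})\big)\\
&+k_\mu k_\nu\big(2\delta_{\mu\nu}w^{-1}L^{-4}
-4\xi_\mu\xi_\nu w^{-2}(L^{-4}+3L^{-5})\big).
\end{align*}
Since $\langle\xi_\mu\xi_\nu\rangle=\delta_{\mu\nu}/2$, formula \eqref{B} gives
\[
\Gamma(u)\Bb q^{(\mathrm b)}=-\frac{u^2\,\Delta_Yk}{6(u+1)}
+\frac{u^3|\nabla k|^2}{12(u+1)} .
\]
After integration by parts against $e^{uk}dy$, this may be replaced by
\[
-\frac{u^3|\nabla k|^2}{12(u+1)}=-\frac{u^3|\nabla\kappa|^2}{3(u+1)} .
\]

(c) By \eqref{U} and \eqref{chord}, in the scaling $v=\sqrt t\,\omega$ the
term of order $t$ in the kernel of $E(t)-e^{-t\Delta_Y}$ is $t\,h_tf_t$, where
\[
f_t(v)=\frac{S_M-S_Y}6-V+\frac{(\Ric_M-\Ric_Y)(v,v)}{12t}
+\frac{|\II(v,v)|^2}{48t^2}.
\]
The Fourier transform of $h_tf_t$ is $p(t,\xi)e^{-t|\xi|^2}$, with $p$ a
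polynomial in $t$ and $\xi$. By \eqref{sigma},
$q^{(\mathrm c)}=L^{-2}\int_0^\infty e^{-tw}p(t,\xi)\,dt$. A term
$t^n\xi^\beta$ of $p$ contributes
$\langle\xi^\beta\rangle\,u\,n!\,\Gamma(u)/\Gamma(u+n+1)$ to
$\Gamma(u)\Bb q^{(\mathrm c)}$. Hence, by the beta integral,
\[
\Gamma(u)\Bb q^{(\mathrm c)}=u\int_0^1\langle p(t,\cdot)\rangle(1-t)^{u-1}\,dt .
\]
For $0<t<1$, Plancherel's theorem and the identity
$(4\pi)^{d/2}h_th_{1-t}=h_{t(1-t)}$ give
\[
\langle p(t,\cdot)\rangle=\int h_{t(1-t)}f_t\,dv
=\frac{S_M-S_Y}6-V+\frac{(1-t)T}6+\frac{(1-t)^2W}{12}.
\]
Therefore
\[
\Gamma(u)\Bb q^{(\mathrm c)}=\frac{S_M-S_Y}6-V+\frac{uT}{6(u+1)}
+\frac{uW}{12(u+2)} .
\]
Adding (a), (b), and (c) proves the theorem.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The higher branch points}\label{sec-all}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

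The factor $1/\Gamma(u+m)$ in \eqref{B} vanishes at $u=1-3j$ whenever
$m<3j$. To prove Theorem \ref{thm-all}, we therefore need only the highest
power of $w^{-1}$ in $q_{2j}$. We find it with a second filtration, in the
spirit of Getzler's rescaling \cite[Ch.\ 4]{BGV}, chosen so that
$|\II(v,v)|^2/t$ has weight zero.

\begin{lemma}\label{lem-top}
At the center of normal coordinates, every monomial in $q_{2j}$ has
$m\le3j$. The sum of those with $m=3j$ is the term containing $X^j$ in
\[
\sum_{l\geq1}F(X)^{l-1}L^{-l},\qquad X=|\II(\xi,\xi)|^2\,w^{-3}.
\]
\end{lemma}

\begin{proof}
In this proof $w$, $L$, $|\xi|$, and $\II$ are taken at $y=0$, and every
$e_n$ and $\sigma_n$ is replaced by its Taylor series in $y$. All identities
are between formal series having finitely many terms for each $n$ and each
power of $y$. Assign the weights
\[
\operatorname{wt}y=\operatorname{wt}v=1,\qquad
\operatorname{wt}t=\operatorname{wt}w^{-1}=4,\qquad
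\operatorname{wt}\xi=-3,\qquad\operatorname{wt}L=0 .
\]

\emph{Step 1: the symbol of $\Lambda$.} Let $\Phi(y,v)=\dist(y,y+v)^2-|v|^2$.
In normal coordinates, the square of the intrinsic distance in $Y$ from $y$
to $y+v$ is $|v|^2(1+\Oo(|y|^2+|v|^2))$. It is exactly $|v|^2$ when $y$ and
$v$ are parallel, since both points then lie on one geodesic through the
origin. By \eqref{chord}, $\Phi$ vanishes to second order in $v$ and to
fourth order in $(y,v)$, and its quartic part satisfies
\begin{equation}\label{parallel}
\Phi_4(x\xi,x'\xi)=-\tfrac1{12}\,x'^4\,|\II(\xi,\xi)|^2 .
\end{equation}
This is a polynomial identity in the scalars $x,x'$, so it also holds for
complex values.

By \eqref{e}, $\sum e_n$ is the termwise Fourier transform of $h_t(v)$ times
the series $\exp(-\Phi/4t)\,\widetilde U$. All terms of this series have
weight $\geq0$, and its part of weight zero is $\exp(-\Phi_4/4t)$. The
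Fourier transform of $v^\beta h_t$ is
\[
(-i\partial_\xi)^\beta e^{-t|\xi|^2}
=\big((2it\xi)^\beta+\text{terms of weight}>|\beta|\big)\,e^{-t|\xi|^2}.
\]
Thus $\sum e_n=e^{-t|\xi|^2}\big(1+\sum c\,t^my^\alpha\xi^\beta\big)$, where
all terms in the bracket have weight $\geq0$, and the part of weight zero is
$\exp(-\Phi_4(y,2it\xi)/4t)$. The form of the $e_n$ in Lemma
\ref{lem-symbol} shows that $m\geq1$ in this sum. Now \eqref{sigma} gives
\[
\sigma=L-2\big(\kappa(y)-\kappa(0)\big)-\sum c\,\Gamma(m)\,w^{-m}y^\alpha\xi^\beta
=:\sum_\alpha\sigma^{(\alpha)}y^\alpha .
\]
All terms of $\sigma$ have weight $\geq0$, and its part of weight zero is
\[
\bar\sigma(y)=\sum_\alpha\bar\sigma^{(\alpha)}y^\alpha
=L-\sum_{n\geq1}\frac1{n!}\int_0^\infty e^{-tw}
\Big(-\frac{\Phi_4(y,2it\xi)}{4t}\Big)^n\frac{dt}t .
\]
For $y=x\xi$, the expression in parentheses is $t^3|\II(\xi,\xi)|^2/3$ by
\eqref{parallel}. Hence $\bar\sigma(x\xi)=L-F(X)$, independently of $x$.
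In other words,
\begin{equation}\label{cancel}
\bar\sigma^{(0)}=L-F(X),\qquad
\sum_{|\alpha|=p}\xi^\alpha\bar\sigma^{(\alpha)}=0\quad\text{for }p\geq1 .
\end{equation}

\emph{Step 2: the symbol of $\Lambda^{-1}$.} At $y=0$, the equation
$q\#\sigma=1$ reads
\begin{equation}\label{at0}
\sum_\alpha\big((-i\partial_\xi)^\alpha q\big)\,\sigma^{(\alpha)}=1 .
\end{equation}
On a monomial, $\partial/\partial\xi_\mu$ is the sum of two operations. One
is $2\xi_\mu\partial_z$, which raises the weight by $1$. The other
differentiates the factor $\xi^\beta$ and raises the weight by $3$. Since
$\sigma^{(\alpha)}$ has weight $\geq-|\alpha|$, induction in \eqref{rec}
shows that all terms of $q$ have weight $\geq0$. Let $\bar q$ be the part of
weight zero. The part of weight zero of \eqref{at0} is
\[
\sum_{p\ge0}(-2i)^p\,(\partial_z^p\bar q)\sum_{|\alpha|=p}\xi^\alpha
\bar\sigma^{(\alpha)}=1 .
\]
By \eqref{cancel}, this says that $\bar q\,(L-F(X))=1$, so
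$\bar q=\sum_{l\geq1}F(X)^{l-1}L^{-l}$.

Finally, a monomial of degree $-2j$ has $|\beta|=2m-2j$, so its weight is
$4m-3|\beta|=2(3j-m)$. Both assertions follow.
\end{proof}

It remains to rule out cancellation in the constants $\eta_j$. The first two
are $\eta_1=-4/3$ and $\eta_2=-250/9$.

\begin{lemma}\label{lem-eta}
For $j\geq1$, the number $3^jj!\,\eta_j$ is an integer congruent to $2^j$
modulo $3$. In particular, $\eta_j\neq0$.
\end{lemma}

\begin{proof}
Write $F(X)=\sum_nA_nX^n/(3n)$, where $A_n=(3n)!/(3^nn!)$ is an integer and
$A_1=2$. Let $u=1-3j$. The exponential formula for the cycle index of the
symmetric group gives
\[
3^jj!\,\eta_j=\sum_{\pi\in\mathfrak S_j}\ \prod_{c}3^{|c|-1}u\,A_{|c|},
\]
where $c$ runs over the cycles of $\pi$ and $|c|$ is the length of $c$.
Every permutation other than the identity contributes a multiple of $3$.
The identity contributes $(2u)^j\equiv2^j$.
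\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-all}]
Evaluate $\Bb q_{2j}$ at $u=1-3j$. By \eqref{B} and Lemma \ref{lem-top},
only the monomials with $m=3j$ contribute, and for them $\Gamma(u+m)=1$. Since
$\sum_{l\ge1}u^{l-1}F^{l-1}/(l-1)!=e^{uF}$, we get
\[
\Bb q_{2j}(1-3j)=\eta_j\,\big\langle|\II(\xi,\xi)|^{2j}\big\rangle .
\]
The formula for $\rho_j(1-3j)$ now follows from \eqref{urho}. Its integral
is positive unless $\II\equiv0$. Lemma \ref{lem-eta} and Theorem
\ref{thm-main}(3) complete the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spectral invariants}\label{sec-inv}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Corollary \ref{cor}]
(1) The function $\zeta(s,P_F)$ is meromorphic. By Theorem
\ref{thm-main}(3), $d/2$ is therefore the rightmost branch point of
$\zeta(s,P_\theta)$. Continue $\zeta(s,P_\theta)$ through the upper
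half-plane and then once counterclockwise around $s_j$. It changes by $-2\pi
i\,\rho_j(s_j-s)/\Gamma(s)$, so the spectrum determines $\rho_j$. From
$\rho_0$ we obtain $\int_Ye^{2u\kappa}dy$ for all $u$, and hence the
distribution of $\kappa$. Using polar coordinates in $\xi$, Theorem
\ref{thm-all} gives the numbers
\[
\int_Y\int_{|\omega|=1}\big(e^{-3\kappa}|\II(\omega,\omega)|\big)^{2j}\,
e^{2\kappa}\,d\omega\,dy
\]
for $j\geq1$, and $\rho_0(1)$ gives the one for $j=0$. A compactly supported
measure on $[0,\infty)$ is determined by its even moments.

(2) Suppose that there is only one branch point, so that $\rho_1\equiv0$.
Theorem \ref{thm-rho1} at $u=-2$ gives $\II=0$. Then $Y$ is flat by the
Gauss equation, so $T=0$, and the same theorem gives $\nabla\kappa=0$.
Conversely, suppose that $\II=0$ and $\nabla\kappa=0$. In flat coordinates
on $Y$ we have $e_n=0$ for $n\geq1$, and $L$ does not depend on $y$. Hence
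$q_n=0$ for $n\geq1$, and $\rho_j=0$ for $j\geq1$ by \eqref{urho}.

(3) Let $R$ be the radius of $Y$. By (1), $Y'$ has the same dimension and
volume as $Y$, we have $\theta'=\theta$, and $|\II'(\omega,\omega)|=1/R$ for
all unit tangent vectors $\omega$.

If $d=1$, the total curvature of $Y'$ is $2\pi$. By Fenchel's theorem, every
closed curve has total curvature at least $2\pi$, with equality only for
convex plane curves. So $Y'$ is a single plane curve of curvature $1/R$,
that is, a circle of radius $R$.

If $d\geq2$, the values $\rho_1(-1)$ and $\rho_1(-2)$ show that $\int T$ and
$\int W$ agree for $Y$ and $Y'$. In Euclidean space, $T=|\II|^2-|H|^2$ by
the Gauss equation. Hence $\int(|\II|^2-|H|^2/d)$ also agrees, and it
vanishes for $Y$. Thus $Y'$ is totally umbilic, and each of its components
is a round sphere, necessarily of radius $R$. Equality of the volumes leaves
only one component.
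\end{proof}

\begin{thebibliography}{99}

\bibitem{BFKLR} J. Behrndt, R. L. Frank, C. K\"uhn, V. Lotoreichik, and
J. Rohleder, \emph{Spectral theory for Schr\"odinger operators with
$\delta$-interactions supported on curves in $\R^3$}, Ann. Henri Poincar\'e
\textbf{18} (2017); arXiv:1601.06433.

\bibitem{BLL} J. Behrndt, M. Langer, and V. Lotoreichik, \emph{Trace
formulae and singular values of resolvent power differences of self-adjoint
elliptic operators}, J. London Math. Soc. \textbf{88} (2013), 319--337.

\bibitem{BGV} N. Berline, E. Getzler, and M. Vergne, \emph{Heat kernels and
Dirac operators}, Springer, Berlin, 1992.

\bibitem{EK} P. Exner and S. Kondej, \emph{Strong-coupling asymptotic
expansion for Schr\"odinger operators with a singular interaction supported
by a curve in $\R^3$}, Rev. Math. Phys. \textbf{16} (2004), 559--582.

\bibitem{FS} G. Fucci and J. Stanfill, \emph{The exotic structure of the
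spectral $\zeta$-function for the Schr\"odinger operator with
P\"oschl--Teller potential}, arXiv:2411.17860.

\bibitem{GKM} J. B. Gil, T. Krainer, and G. A. Mendoza, \emph{Dynamics on
Grassmannians and resolvents of cone operators}, Anal. PDE \textbf{4}
(2011); arXiv:0907.0023.

\bibitem{Har} G. H. Hardy, \emph{Ramanujan: twelve lectures on subjects
suggested by his life and work}, Cambridge University Press, 1940.

\bibitem{KT} B. T. Kaynak and O. T. Turgut, \emph{Singular interactions
supported by embedded curves}, J. Phys. A \textbf{45} (2012), 265202.

\bibitem{KLP1} K. Kirsten, P. Loya, and J. Park, \emph{The very unusual
properties of the resolvent, heat kernel, and zeta function for the operator
$-d^2/dr^2-1/(4r^2)$}, J. Math. Phys. \textbf{47} (2006);
arXiv:math-ph/0511002.

\bibitem{KLP2} K. Kirsten, P. Loya, and J. Park, \emph{Exotic expansions and
pathological properties of $\zeta$-functions on conic manifolds}, J. Geom.
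Anal. \textbf{18} (2008); arXiv:math/0511185.

\bibitem{Moo} E. Mooers, \emph{Heat kernel asymptotics on manifolds with
conic singularities}, J. Anal. Math. \textbf{78} (1999), 1--36.

\bibitem{Pos} A. Posilicano, \emph{A Krein-like formula for singular
perturbations of self-adjoint operators and applications}, J. Funct. Anal.
\textbf{183} (2001), 109--147.

\bibitem{Shu} M. A. Shubin, \emph{Pseudodifferential operators and spectral
theory}, 2nd ed., Springer, Berlin, 2001.

\bibitem{Sol} S. N. Solodukhin, \emph{Exact solution for a quantum field
with $\delta$-like interaction}, arXiv:hep-th/9801054.

\bibitem{Ver} B. Vertman, \emph{Heat-trace asymptotics for edge Laplacians
with algebraic boundary conditions}, J. Anal. Math. \textbf{125} (2015);
arXiv:1301.7290.

\end{thebibliography}

\end{document}
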